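# Embedded Weingarten surfaces over narrow convex curves are disks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Sigma$ be a compact connected elliptic Weingarten surface, embedded in a half-space and bounded by a convex curve $\Gamma$ in the boundary plane. Under an Osgood-type condition on the curvature relation, we prove that $\Sigma$ is a disk whenever the inradius of $\Gamma$ is below a threshold depending only on the relation. The length and curvature of $\Gamma$ are unrestricted. This strengthens the theorem of Nelli, Pipoli and Tassi and, for constant mean curvature, the theorem of Ros and Rosenberg. We also treat relations whose curvature diagram has a vertical asymptote.

## 1. Introduction

Write points of $\mathbb R^3$ as $X=(\xi,z)=(x,y,z)$, and let $P=\{z=0\}$. Throughout, $\Gamma\subset P$ is a closed convex $C^2$ curve, not necessarily strictly convex. It bounds an open region $\Omega$ with inradius $r$ and diameter $d$.

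Let $g:[\alpha,b)\to\mathbb R$ be $C^1$, with $g'<0$, $g(\alpha)=\alpha\ge0$ and $b\le\infty$. A **$g$-drop over $\Gamma$** is a compact connected $C^2$ surface $\Sigma$, embedded in $\{z\ge0\}$ with $\partial\Sigma=\Gamma$, whose principal curvatures $\kappa_1\ge\kappa_2$ satisfy $\kappa_2=g(\kappa_1)$. Constant mean curvature $H$ corresponds to $g(t)=2H-t$.

If $\alpha=0$ or $g>0$, every $g$-drop is a disk [NPT, Remark 5.2]. We therefore always assume that $g$ is of *CMC type*: $\alpha>0$, and $g(\beta)=0$ for some $\beta\in(\alpha,b)$.

### Previous results

To my knowledge it is open whether every drop is a disk, even for constant mean curvature. See [L] for a survey of related problems. The best results I know that assume nothing further about $\Sigma$ are the following.

* **Ros and Rosenberg** [RR, Theorem 2]. If $\Gamma$ is strictly convex, drops of constant mean curvature $H<H(\Gamma)$ are disks. The threshold depends on the extreme values $k_{\min},k_{\max}$ of the curvature of $\Gamma$. Versions in other ambient spaces are in [S, NP].

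* **Nelli, Pipoli and Tassi** [NPT, Theorem 5.1]. Suppose that $\Gamma$ is strictly convex, $b=\infty$, and
$$g(t)\ge(1-m_0)\alpha+m_0t\quad\text{for some }m_0<0.\tag{1.1}$$
Then $g$-drops over $\lambda\Gamma$ are disks for $\lambda<\lambda_0(g,\Gamma)$. Their Theorem 5.6 allows other $g$, but requires $\beta>\sqrt{k_{\max}^3/k_{\min}}$ and so does not apply to small curves.

These theorems also give the following description of $\Sigma$.

> **(S)** The set $\Sigma\cap(\Omega\times\mathbb R)$ is a graph over $\Omega$, and each outward normal ray of $\Gamma\times\mathbb R$ meets $\Sigma$ at most once.

### New results

**Theorem A.** *Suppose that $b=\infty$ and*
$$\int_\beta^\infty\frac{dt}{t-g(t)}=\infty.\tag{1.2}$$
*There are $\delta,C>0$, depending only on $g$, such that if $r\le\delta$, then every $g$-drop $\Sigma$ over $\Gamma$ is a disk. Moreover:*

1. *If $r\le\delta$ and $d>Cr$, then $\Sigma$ is a graph over $\Omega$. In particular, there is at most one $g$-drop over $\Gamma$.*
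2. *For every $\Lambda\ge1$ there is $\delta_\Lambda>0$, depending only on $g$ and $\Lambda$, such that (S) holds whenever $r\le\delta_\Lambda$ and $k_{\max}\le\Lambda/r$.*

Thus the threshold for being a disk is independent of the curve, which may be arbitrarily long and may have flat pieces or arbitrarily sharp turns. Condition (1.2) is strictly weaker than (1.1), as $g(t)=1-t\log t$ on $[1,\infty)$ shows. Applying part 2 to $\lambda\Gamma$ recovers [NPT, Theorem 5.1] for relations of CMC type.

Taking $g(t)=2-t$ and rescaling gives the following.

**Corollary.** *There are universal constants $\delta_*,C_*>0$ such that every drop of constant mean curvature $0<H\le\delta_*/r$ is a disk, and is a graph if also $d>C_*r$.*

By the flux formula, every constant mean curvature drop satisfies $H\le|\Gamma|/(2|\Omega|)\le1/r$. So the Corollary settles the Ros–Rosenberg problem on a fixed fraction of this a priori range of $H$, for all convex curves at once.

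**Theorem B.** *Suppose that $b<\infty$. There is $\delta>0$, depending only on $g$, such that if $d\le\delta$, then every $g$-drop over $\Gamma$ is a disk.*

Together, the two theorems cover all elliptic linear Weingarten relations of CMC type over curves of small diameter. They do not cover relations with $b=\infty$ for which the integral in (1.2) converges, and they do not remove smallness altogether.

### Method

Alexandrov reflection in tilted planes shows that a drop which is not a graph encloses an almost optimal paraboloid tangent to $P$ (Lemma 4). This inclusion holds at all small scales. We then alternate two barriers, doubling the scale each time, to show that $d\le Cr$. Sharp turns of $\Gamma$ are handled by a lemma in convex geometry. No curvature estimates are used.

Several ideas are borrowed. Sliding catenoidal barriers comes from [RR, NPT], cylindrical barriers from [S], and reflecting one point in a family of planes from [NP, NPT]. Tilted planes appear in [KKS]. The heart of a convex set was introduced in [BMS].

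## 2. Preliminaries

We write $D(c,s)$ for a closed disk in $P$, and $\mathbf n$ for the outer unit normal of $\Gamma$.

### The enclosed region

Let $Z=\Gamma\times(-\infty,0]$. Let $V$ be the component of $\mathbb R^3\setminus(\Sigma\cup Z)$ containing $\Omega\times(-\infty,0)$. Put
$$W=V\cap\{z>0\},\qquad K=\overline W,\qquad h=\max_\Sigma z.$$
Let $N$ be the normal of $\Sigma$ pointing out of $V$. Shape operators are differentials of outer normals, so spheres have positive curvature.

Since $\kappa_1\ge\alpha>0$, looking at a highest point shows that the relation holds for this orientation. At a point of $\Sigma\cap\Omega$ we would have $\kappa_1\le0$. Hence $\Omega\subset V$ and $\partial K=\Sigma\cup\Omega$.

### Comparison

Extend $g$ to a $C^1$ function on $(-\infty,b)$ with $g'<0$. For a symmetric $2\times2$ matrix $A$ with eigenvalues $b>\kappa_1\ge\kappa_2$, set
$$F(A)=\kappa_2-g(\kappa_1).$$
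Adding a matrix $B\ge0$ raises the eigenvalues by nonnegative amounts with sum $\operatorname{tr}B$. So $F$ is increasing, locally Lipschitz and locally uniformly elliptic. For $A$ in a compact set and $B$ small,
$$F(A+B)-F(A)\le C_1\operatorname{tr}B^+-c_1\operatorname{tr}B^-,\qquad c_1,C_1>0.\tag{2.1}$$

The difference of two equally oriented solution graphs therefore solves a linear elliptic equation with locally bounded coefficients and no zeroth-order term. Thus the interior and boundary tangency principles hold (see also [NPT, Theorem 1.2]). Monotonicity of $F$ also gives the following.

> **(B)** At a point of $\Sigma\setminus\Gamma$, a surface with $F<0$ cannot touch $K$ from inside, and a surface with $F>0$ cannot touch $K$ from outside.

### Reflection

For a unit vector $\nu$, let $\Pi_t=\{X\cdot\nu=t\}$, let $\sigma_t$ be the reflection in $\Pi_t$, and let $K_t=K\cap\{X\cdot\nu\ge t\}$. Call $(\nu,t)$ **good** if
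$$\sigma_t(K_t\setminus\Pi_t)\subset V\qquad\text{and}\qquad N\cdot\nu>0\ \text{ on }K_t\cap(\Sigma\setminus\Gamma).$$

For a horizontal unit vector $e$, an *$e$-chord* is a pair $\xi^\pm\in\Gamma$ with $\xi^+-\xi^-\in[0,\infty)e$ and $\pm\mathbf n(\xi^\pm)\cdot e\ge0$. Define
$$m(e)=\max_{e\text{-chords}}\tfrac12(\xi^++\xi^-)\cdot e,\qquad \mathcal H=\{\xi:\ \xi\cdot e\le m(e)\text{ for all }e\}.$$
The set $\mathcal H$ is a slight variant of the heart of [BMS]. Since $m(e)<\max_\Gamma\xi\cdot e$, we have $\mathcal H\subset\Omega$.

**Lemma 1.**

*(a) If $K_s\cap\overline\Omega=\emptyset$ and $\sigma_sK_s\cap Z=\emptyset$ for all $s\ge t$, then $(\nu,t)$ is good.*

*(b) $K\cap P=\overline\Omega$.*

*(c) If $e$ is horizontal and $t>m(e)$, then $(e,t)$ is good.*

*Proof.* (a) Apply Alexandrov's method, decreasing $s$. By hypothesis, a first tangency or orthogonality can involve only points of $\Sigma\setminus\Gamma$. The tangency principle would then make a component of the cap and its mirror image form a closed surface in $\Sigma\setminus\Gamma$. This contradicts the connectedness of $\Sigma$.

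(b) Otherwise there is a horizontal $e$ with $t:=\max_{K\cap P}X\cdot e>\max_\Gamma X\cdot e$. By (a), $(e,t)$ is good. But the maximum is attained at a point of $\Sigma\setminus\Gamma$ where $N$ is vertical, a contradiction.

(c) Let $s>m(e)$. By the definition of $m$, we have $\mathbf n\cdot e>0$ on $\Gamma\cap K_s$, and $\sigma_s$ maps $\overline\Omega\cap\{\xi\cdot e>s\}$ into $\Omega$.

Suppose that $\sigma_sK_s\subset K$. If $\sigma_s(K_s\setminus\Pi_s)$ met $\Sigma$, or if $N\cdot e=0$ at a point of $\Pi_s\cap(\Sigma\setminus\Gamma)$, the tangency principle would make $\Sigma$ symmetric about $\Pi_s$. This is impossible, because $\Gamma$ is not symmetric about $\Pi_s$.

It remains to show that the inclusion persists for $s'$ slightly less than $s$. By the usual compactness argument, it can fail only in arbitrarily small neighbourhoods of points of $\Gamma\cap\Pi_s$ where $N\cdot e=0$. At such a point $\Sigma$ is tangent to $P$. Nearby it is a graph $z=v\ge0$ over one side of $\Gamma$, and we extend $v$ by zero to the other side. Locally, either
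$$K=\{z\ge v\}\qquad\text{or}\qquad K=\{\xi\in\overline\Omega,\ 0\le z\le v\}.$$
The inclusion fails over the part of $\{\xi\cdot e>s'\}$ where $v\circ\sigma_{s'}-v$ is positive in the first case, or negative in the second. On this set both $v$ and $v\circ\sigma_{s'}$ solve the equation. The set is relatively compact in the neighbourhood, and the difference vanishes on its boundary. By the maximum principle, it is empty. ∎

## 3. Tilted planes and the height

A planar convex set has width at most $3r$ (Blaschke). Choose coordinates so that
$$\Omega\subset\{|y|\le w\},\qquad w\le 3r/2.$$
Sections 3 and 4 apply to every $g$ of CMC type. For $\zeta\in\mathbb R$ put
$$\Phi_\zeta(X)=\zeta y+\tfrac12(1-\zeta^2)z,\qquad M(\zeta)=\max_K\Phi_\zeta .$$

**Lemma 2.** *Let $X=(x,y,z)\in K$.*

*(a) If $2\big(M(\zeta)-\Phi_\zeta(X)\big)<z'<z$, then $(x,\,y-\zeta(z-z'),\,z')\in W$.*

*(b) $|M(\zeta)-h/2|\le w|\zeta|$.*

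*(c) $|y|\le w+\sqrt{z(h-z)}$.*

*(d) $\Sigma\cap\{z>h/2\}$ is a vertical graph.*

*Proof.* Consider the plane $\zeta y+z=t$ with $t>M(\zeta)$. If $X\in K$ lies on or above it, its mirror image has height
$$z'=\frac{2(t-\Phi_\zeta(X))}{1+\zeta^2}\in(0,z].$$
So Lemma 1(a) applies to these planes. This gives (a), and the case $\zeta=0$ gives (d).

If $X$ maximizes $\Phi_\zeta$, then $(x,y-\zeta z,0)\in K\cap P=\overline\Omega$. This is trivial if $z=0$, and otherwise follows by letting $z'\to0$ in (a). The function $M$ is locally Lipschitz, and wherever it is differentiable, $M'=y-\zeta z$ at a maximizer. Hence $|M'|\le w$ almost everywhere. Since $M(0)=h/2$, (b) follows.

For (c) we may assume $z>0$ and $|y|>w$. Insert $\zeta=\operatorname{sgn}(y)(|y|-w)/z$ into $\Phi_\zeta(X)\le h/2+w|\zeta|$. ∎

**Lemma 3.** *There are $w_0>0$ and $h_0>2/\beta$, depending only on $g$, such that if $w\le w_0$ and $\Sigma$ is not a graph over $\Omega$, then $h_0\le h\le8/\alpha$.*

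Upper bounds of this kind are known [AEG]. The important point is the strict gap $h_0>2/\beta$.

*Proof. Upper bound.* Suppose that $h>8/\alpha$ and $w\le1/\alpha$. Let $Y$ be a highest point. By Lemma 2(b),(c), for $|\zeta|\le1/3$,
$$2(M(\zeta)-\Phi_\zeta(Y))\le4w|\zeta|+h\zeta^2<3h/8.$$
By Lemma 2(a), $W$ contains the closed disk of radius $h/8$ centred at $Y-\frac h2e_3$ in the plane $x=x(Y)$.

Inflate this disk on each side through spherical caps with the same boundary, up to the hemisphere. These caps have $F<0$, so by (B) the whole ball of radius $h/8$ lies in $W$. Raising the ball until it touches $\Sigma$ contradicts (B).

*Lower bound.* Use the coordinates $y=\rho\sin\theta$, $z=1/\beta+\rho\cos\theta$. Let $\omega=\beta\sqrt{-g'(\beta)}$, and for $|x|\le\pi/\omega$ put
$$\psi(x,\theta)=\gamma(2+\cos2\omega x)-(1+\cos\theta)\cos\tfrac{\omega x}2 .$$
Then
$$J\psi:=\psi_{xx}+\omega^2(\psi_{\theta\theta}+\psi)\le\omega^2\Big(\gamma(2-3\cos2\omega x)-\tfrac12\cos\tfrac{\omega x}2\Big).$$
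The first term on the right is negative near $x=\pm\pi/\omega$, and the second is negative away from these points. So we can fix $\gamma\in(0,1/6)$ with $J\psi<0$ everywhere.

The tube $S=\{\rho=1/\beta+\varepsilon\psi\}$ has principal curvatures
$$\beta-\varepsilon\beta^2(\psi_{\theta\theta}+\psi)+O(\varepsilon^2)\qquad\text{and}\qquad-\varepsilon\psi_{xx}+O(\varepsilon^2).$$
Thus $F=-\varepsilon J\psi+o(\varepsilon)$ on $S$. Fix a small $\varepsilon>0$ for which $F>0$ on $S$, and set $h_0=2/\beta+\varepsilon\gamma$. We assume $h<h_0$ and show that $\Sigma$ is a graph if $w$ is small.

By Lemma 2(c), $\rho\le1/\beta+\varepsilon\gamma+w$ on $K$. Since $\psi=3\gamma$ at both ends of $S$, the boundary circles of all translates of $S$ in the $x$-direction lie outside $K$ when $w$ is small. Since $\psi(x,\pi)\ge\gamma$, these translates also miss $\overline\Omega$ when $w$ is small.

Slide $S$ in from $x=-\infty$. By (B) there is no first contact with $K$. Hence every slice $K\cap\{x=\text{const}\}$ lies in $\{\rho<1/\beta+\varepsilon\psi(0,\theta)\}$. As $\psi(0,\theta)\le-1/2$ for $\cos\theta\ge0$, we obtain $h\le2/\beta-\varepsilon/2$.

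Put $\rho_1=1/\beta-\varepsilon/8$. Cylinders of radius $\rho_1$ have $F>0$. For $w<\varepsilon/8$, Lemma 2(c) places $K$ strictly inside the one with axis $\{y=0,\ z=h/2\}$. Lower this axis to $P$. The set $\overline\Omega$ stays strictly inside the cylinder, so by (B) the same is true of $K$. Hence $h<\rho_1$.

For each horizontal unit vector $e$, (B) now shows that $\xi\cdot e-\sqrt{\rho_1^2-z^2}$ attains its maximum over $K$ on $P$. Therefore $K\cap\{z>0\}\subset\Omega\times\mathbb R$. By Lemma 1(a), $(e_3,t)$ is good for all $t>0$, so $\Sigma$ is a graph over $\Omega$. ∎

## 4. An inscribed paraboloid

From now on $\Sigma$ is not a graph and $w\le w_0$, so that $h\in[h_0,8/\alpha]$. Since $0<2/h<\beta$, there is a unique $a=a(h)\in(0,\beta)$ with $F(\operatorname{diag}(a,2/h))=0$. It is locally Lipschitz in $h$. Put
$$Q(x,y)=\tfrac12ax^2+y^2/h .$$
Then $F(D^2Q)=0$, and $Q$ lies in a compact family of positive definite forms that depends only on $g$.

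**Lemma 4.** *For every $\eta>0$ there is $\delta_1=\delta_1(g,\eta)>0$ such that if $w\le\delta_1$, then for some $p\in\overline\Omega$,*
$$\big\{(\xi,z):\ |\xi-p|\le\delta_1,\ \ Q(\xi-p)+\eta|\xi-p|^2<z\le h/2\big\}\subset W.\tag{4.1}$$

*Proof.* Fix a small $\varepsilon>0$, to be chosen in terms of $g$ and $\eta$. We write $o(1)$ for quantities that tend to $0$ as $\delta_1\to0$ with $\varepsilon$ fixed, uniformly in $\Sigma$.

*Step 1: a circumscribed cylinder.* Let $\zeta_0$ maximize $M(\zeta)-\varepsilon\zeta^2$, with maximum value $c$. By Lemma 2(b), $\zeta_0=o(1)$ and $c=h/2+o(1)$. Put
$$q(\zeta)=c+\varepsilon\zeta^2+\varepsilon(\zeta-\zeta_0)^2 .$$
Then $q(\zeta)\ge M(\zeta)+\varepsilon(\zeta-\zeta_0)^2$, with equality at $\zeta_0$. Completing the square gives
$$2\big(q(\zeta)-\Phi_\zeta(X)\big)=f(X)+(z+4\varepsilon)(\zeta-\zeta_X)^2,\tag{4.2}$$
where
$$\zeta_X=\frac{y+2\varepsilon\zeta_0}{z+4\varepsilon},\qquad f(X)=2c+2\varepsilon\zeta_0^2-z-\frac{(y+2\varepsilon\zeta_0)^2}{z+4\varepsilon}.$$
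Taking $\zeta=\zeta_X$ yields
$$f(X)\ge2\varepsilon(\zeta_X-\zeta_0)^2\qquad\text{on }K.\tag{4.3}$$
In particular,
$$X\in K,\ \ f(X)=o(1)\quad\Longrightarrow\quad y=o(1),\ \ z=h+o(1).\tag{4.4}$$
A maximizer $Y$ of $\Phi_{\zeta_0}$ has $f(Y)=0$. Translate in $x$ so that $x(Y)=0$.

*Step 2: every nearby slice almost reaches the cylinder $\{f=0\}$.* Let $a'=a(h+4\varepsilon)+\varepsilon$, so that $a'=a+O(\varepsilon)$. We claim that for each $|x_1|\le\delta_1$ there is $X\in K$ with
$$x(X)=x_1,\qquad f(X)\le\tfrac12a'x_1^2.\tag{4.5}$$

Suppose that this fails for some $x_1$, say $x_1>0$. For small $\tau\in(0,\delta_1)$, the function
$$G=f-\tfrac12a'(x+\tau)_+^2$$
is positive on $K\cap\{x=x_1\}$, nonnegative on $K\cap\{x\le-\tau\}$, and negative at $Y$. So its minimum over $K\cap\{x\le x_1\}$ is negative, and is attained at a point $X$ with $-\tau<x<x_1$.

There $f(X)\le2a'\delta_1^2$, so (4.4) applies and $\nabla G(X)=-e_3+o(1)$. The level surface of $G$ through $X$ thus touches $K$ from outside at a point of $\Sigma\setminus\Gamma$. Its principal curvatures at $X$ are $a'+o(1)$ and $2/(h+4\varepsilon)+o(1)$. By the choice of $a'$, it has $F>0$ when $\delta_1$ is small. This contradicts (B) and proves the claim.

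*Step 3: reflection.* Let $y_0=2\varepsilon\zeta_0$ and $p=(0,y_0)$. Take $X'=(\xi',z')=(x,y',z')$ with $|\xi'-p|\le\delta_1$ and $0<z'\le h/2$. Choose $X=(x,y,z)$ as in (4.5), and put $\zeta=(y-y')/(z-z')$. By (4.4), $z>z'$ and $\zeta=o(1)$.

From the definitions,
$$z(\zeta-\zeta_X)=-(y'-y_0)+E,\qquad E=\zeta z'+4\varepsilon(\zeta_X-\zeta_0).$$
By (4.3) and (4.5), $E^2\le2\zeta^2z'^2+8\varepsilon a'x^2$. Hence (4.2) gives, for small $\delta_1$,
$$\begin{aligned}2\big(M(\zeta)-\Phi_\zeta(X)\big)&\le\tfrac12a'x^2+\frac{z+4\varepsilon}{z^2}\Big((1+\sqrt\varepsilon)(y'-y_0)^2+\frac{2E^2}{\sqrt\varepsilon}\Big)\\&\le Q(\xi'-p)+C_2\sqrt\varepsilon\,|\xi'-p|^2+\varepsilon z',\end{aligned}$$
where $C_2$ depends only on $g$.

If $\varepsilon$ is small in terms of $g$ and $\eta$, the last expression is less than $z'$ whenever $z'>Q(\xi'-p)+\eta|\xi'-p|^2$. Lemma 2(a) then gives $X'\in W$. Finally, (4.1) implies $p\in K\cap P=\overline\Omega$. ∎

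## 5. Two barriers

Move the origin to $p$. We may assume that $Q(\xi)+\eta|\xi|^2<h/2$ for $|\xi|\le\delta_1$. For such $\xi$ define
$$u(\xi)=\inf\{t\in(0,h/2]:\ \{\xi\}\times[t,h/2]\subset W\}.$$
This function is upper semicontinuous, and by (4.1),
$$0\le u(\xi)\le Q(\xi)+\eta|\xi|^2.\tag{5.1}$$
If $u(\xi)>0$, then $(\xi,u(\xi))\in\Sigma\setminus\Gamma$. If $u(\xi)=0$, then $\xi\in\overline\Omega$.

The first barrier shows that $u$ can vanish along a segment from the origin only if $\Omega$ is comparably wide there. Otherwise $\Sigma$ would have to dip below $P$.

**Lemma 5.** *One can choose $\eta$, $\tau\in(0,1)$ and $R_0\in(0,\delta_1/2)$, depending only on $g$, so that the following holds. If $|e|=1$, $0<R\le R_0$, and $u=0$ on the segment $[0,Re]$, then $\overline\Omega$ contains a point $R(t_1e+n_1e^\perp)$ with $|t_1|\le1$ and $n_1\ge\tau$.*

*Proof.* Use coordinates $(t,n)$ along $e,e^\perp$. Define
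$$j(t)=\tfrac1{16}(1+4t)(1-2t),\qquad \ell=t^3(1-t)+nj(t)-n^2,\qquad U=\{n\ge0,\ \ell\ge0\}.$$
We have $j\le9/128$, and $j\ge0$ exactly on $[-\frac14,\frac12]$. It follows that $U\subset[-\frac14,1]\times[0,\frac12]$ and $U\cap\{n=0\}=[0,1]\times\{0\}$.

The function $\ell$ has no critical point in $U$. At such a point we would have $n=j/2$, hence $t\in[-\frac14,\frac12]$, and
$$0=\ell_t=t^2(3-4t)+\tfrac12jj'.$$
For $t\le\frac18$, both terms are nonnegative and they do not vanish together. For $t\ge\frac18$, the first is at least $\frac1{64}$, while $|\frac12jj'|\le\frac{27}{2048}<\frac1{64}$.

Let $\chi=\exp(\mu\ell)-1$, so that $D^2\chi=\mu\exp(\mu\ell)\,(\mu\nabla\ell\otimes\nabla\ell+D^2\ell)$. Fix $\mu$ so large that
$$c_1\operatorname{tr}(D^2\chi)^+-C_1\operatorname{tr}(D^2\chi)^-\ge1\quad\text{on }U.$$
Put $\phi=Q-\lambda\chi$. We can fix $\lambda>0$ so small that
$$F(D^2\phi)\le-\lambda\ \text{ on }U,\qquad \phi(t,0)\ge0\ \text{ for all }t.$$
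The first inequality follows from (2.1). The second holds because $Q$ is uniformly positive definite, while $\chi(t,0)$ is $O(t^3)$ on $[0,1]$ and nonpositive elsewhere.

Since $\ell(0,n)=n/16-n^2$, there are fixed $n_0,\gamma>0$ with $(0,n_0)\in U$ and $\phi(0,n_0)\le-\gamma$. All these constants depend only on $g$. Set $\eta=\gamma/2$.

Let $u_R(\xi)=R^{-2}u(R\xi)$. The function $u_R-\phi$ attains its maximum over $U$ at some $\xi_1=(t_1,n_1)$, and this maximum is at least $\gamma$. Where $\ell=0$, (5.1) gives $u_R-\phi\le\frac54\eta<\gamma$. So $\ell(\xi_1)>0$.

Suppose that $u_R(\xi_1)>0$. Then $n_1>0$ by hypothesis, so $\xi_1$ is interior to $U$. A vertical translate of the region $\{z\ge R^2\phi(\xi/R)\}$ then touches $K$ locally from inside. The shape operator of its boundary is $D^2\phi+O(R^2)$, so it has $F<0$ if $R_0$ is small. This contradicts (B).

Hence $u_R(\xi_1)=0$, so $R\xi_1\in\overline\Omega$ and $\phi(\xi_1)\le-\gamma$. Since $\phi(t_1,0)\ge0$ and $\phi_n$ is uniformly bounded on $[-\frac14,1]\times[0,\frac12]$, we get $n_1\ge\tau$ for some $\tau=\tau(g)>0$. ∎

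Fix these constants. The next lemma is the only place where (1.2) is used.

**Lemma 6.** *Assume (1.2). For every $L\ge1$ there is $r_L>0$, depending only on $g$ and $L$, such that the following holds when $r\le r_L$. If $\xi\in\Omega$ lies in a closed disk contained in $\overline\Omega$ of positive radius at least $|\xi|/L$, then $u(\xi)=0$.*

*Proof. The barrier.* For small $s>0$, let $k$ solve
$$\rho k'(\rho)=-2\big(k-g(k)\big)\quad\text{on }[s,2s],\qquad k(s)=1/s .$$
Then $k$ is decreasing, and
$$\int_{k(2s)}^{1/s}\frac{dt}{t-g(t)}=2\log2 .$$
By (1.2), $k(2s)\to\infty$ as $s\to0$. In particular, for small $s$ we have $(\rho^2k)'=2\rho g(k)<0$, and so $\rho k\le s/\rho$.

Define $v(\rho)=0$ for $\rho\le s$, and extend $v$ continuously by $v'=\rho k/\sqrt{1-\rho^2k^2}$ on $(s,2s]$. The height $T(s)=v(2s)$ satisfies
$$s^2k(2s)\le T(s)\le2s.\tag{5.2}$$
Consider the solids
$$B(c,s)=\{(\xi,z):\ |\xi-c|\le2s,\ \ v(|\xi-c|)\le z\le T(s)\},$$
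which depend continuously on $(c,s)$. The lateral boundary has principal curvatures $k$ and $(\rho k)'=2g(k)-k$. So on it $F=g(k)-k<0$.

*Sliding and growing.* Let $L'=2L+1$ and
$$\mathcal D=\{(c,s):\ s>0,\ \ D(c,s)\subset\Omega,\ \ |c|\le L's\}.$$
This set is convex, and $s\le r$ on it. We claim that $B(c,s)\subset V$ for all $(c,s)\in\mathcal D$.

The bottom disk of $B(c,s)$ lies in $\Omega\subset V$. The top disk lies over $\{|\xi|\le(L'+2)s\}$, and $T(s)/s^2\to\infty$ by (5.2). So for small $r_L$ the top disk lies in the set (4.1). By (B), the lateral boundary cannot touch $\Sigma$ from inside. Hence the condition $B(c,s)\subset V$ is both open and closed in $\mathcal D$.

To see that it holds somewhere, we check that all points of $\Omega\times\mathbb R$ near the origin lie in $V$. This is clear if $0\in\Omega$. If $0\in\Gamma$, then (4.1) forces $\Sigma$ to be tangent to $P$ at $0$, so locally $\Sigma$ is a graph over one side of $\Gamma$. It is the outer side, because by (4.1) $W$ contains points arbitrarily near $0$ that do not lie over $\overline\Omega$. The assertion follows.

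Since $\Gamma$ is $C^2$, there are arbitrarily small $s$ and points $c$ with $D(c,2s)\subset\Omega$ and $|c|\le3s$. For these, $B(c,s)\subset V$. This proves the claim.

Together with (4.1), the claim gives $u=0$ on $D(c,s)$ for every $(c,s)\in\mathcal D$. Finally, shrinking the disk in the statement by a factor $\frac12$ about $\xi$ gives a disk of $\mathcal D$ that contains $\xi$. ∎

**Proposition 7.** *Assume (1.2). If $\Sigma$ is not a graph and $r$ is small enough in terms of $g$, then $d\le Cr$, where $C=90/\tau$.*

*Proof.* Let $L=20/\tau$, and assume $r\le r_L$ and $r<\tau R_0/10$. Choose $q\in\Omega$ with $|q|\ge d/3$. Put $e=q/|q|$ and $R_1=\min(|q|/3,R_0)$. The segment $(0,q]$ lies in $\Omega$.

By Blaschke's rolling theorem, every point of $\Omega$ lies in a disk of radius $1/k_{\max}$ contained in $\overline\Omega$. So by Lemma 6, $u=0$ on $[0,Re]$ for some $R>0$. The size of this initial $R$ will not matter.

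Now suppose that $u=0$ on $[0,Re]$ with $R\le R_1$. The triangle with vertices $0$, $3Re$ and the point given by Lemma 5 lies in $\overline\Omega$. Its base angles are at least $\arctan(\tau/4)$. Hence each point of $[Re,2Re]$ lies on a disk of radius $\tau R/10$ contained in the triangle. By Lemma 6, $u=0$ on $[0,2Re]$.

After finitely many doublings, $u=0$ on $[0,R_1e]$. The same triangle argument then gives $r\ge\tau R_1/10$. Thus $R_1<R_0$, so $R_1=|q|/3\ge d/9$, and $d\le90r/\tau$. ∎

## 6. The heart is covered by large disks

Lemma 6 does not reach into sharp turns of $\Gamma$. The next lemma shows that vertical reflection does.

**Lemma 8.** *Every $\xi\in\mathcal H$ lies in a closed disk of radius $s=r/6$ contained in $\overline\Omega$.*

*Proof.* Suppose not. Then $\xi$ lies in no larger disk contained in $\overline\Omega$ either. Let $D(o,r)\subset\overline\Omega$, and put $l=|\xi-o|$ and $e=(\xi-o)/l$.

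*Step 1: $\xi+rv\in\overline\Omega$ for some unit vector $v\perp e$.* Since $\xi\in\mathcal H$, there is an $e$-chord $\xi^\pm=o+t^\pm e+jv$ with $j\ge0$ and $t^++t^-\ge2l$.

If $j<r$, then $t^-\le0$, so $\lambda=l/t^+\le\frac12$. The disk $(1-\lambda)D(o,r)+\lambda\xi^+\subset\overline\Omega$ has centre $\xi+\lambda jv$ and radius at least $r/2$. It contains $\xi$, a contradiction.

So $j\ge r$. Since $t^+\ge l$, the segment from $o+rv$ to $\xi^+$ contains a point $\xi+j'v$ with $j'\ge r$. Step 1 follows by convexity.

*Step 2.* Among the disks $D(c,s)\subset\overline\Omega$, choose one with $c$ nearest to $\xi$. For this proof take $c$ as the origin, so that $|\xi|>s$.

This disk touches $\Gamma$. Each contact point $s\mathbf n$ gives a supporting half-plane $\{\xi':\xi'\cdot\mathbf n\le s\}$, and hence $o\cdot\mathbf n\le s-r<0$. So the contact normals lie in an open half-circle. After a rotation, the extreme ones are
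$$\mathbf n_\pm=(\cos\psi,\pm\sin\psi),\qquad0\le\psi<\pi/2 .$$

The point $\xi$ lies in the cone spanned by $\mathbf n_\pm$. Otherwise some direction would make an acute angle with $\xi$ and an obtuse angle with every contact normal, and we could move the disk closer to $\xi$. Thus $\xi$ lies in the triangle with vertices $s\mathbf n_\pm$ and $(s/\cos\psi,0)$, and
$$\xi\cdot e_1>s\cos\psi,\qquad \xi\cdot\mathbf n_\pm\ge-s.$$

*Case $\cos^2\psi\ge\frac13$.* An $e_1$-chord with $|y|\le s\sin\psi$ has front end at $x\le s/\cos\psi\le3s\cos\psi$ and back end at $x\le-s\cos\psi$. Any other $e_1$-chord lies in $\{x\le s\cos\psi\}$. Hence $m(e_1)\le s\cos\psi<\xi\cdot e_1$, contradicting $\xi\in\mathcal H$.

*Case $\cos^2\psi<\frac13$.* We have $(\xi-o)\cdot\mathbf n_\pm\ge r-2s>0$. So $e$ makes an angle less than $\pi/2-\psi$ with $e_1$. Therefore $v$ makes an angle less than $\pi-2\psi$ with one of $\mathbf n_\pm$, say $\mathbf n_+$. Then $v\cdot\mathbf n_+>1-2\cos^2\psi>\frac13$, and
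$$(\xi+rv)\cdot\mathbf n_+>-s+r/3=s.$$
This contradicts Step 1. ∎

## 7. Proof of Theorem A

If $\Sigma$ is a graph over $\Omega$, it is a disk and satisfies (S). Two such graphs coincide by the maximum principle. Part 1 therefore follows from Proposition 7.

Suppose that $\Sigma$ is not a graph, so that $d\le Cr$. Lemma 8 and Lemma 6 with $L=6C$ give $u=0$ on $\mathcal H$ when $r$ is small. That is,
$$\mathcal H\times(0,h/2]\subset W.$$
So each point of $\Sigma\cap\{0<z\le h/2\}$ satisfies $\xi\cdot e>m(e)$ for some horizontal $e$. By Lemma 1(c), $N\cdot e>0$ there, and the point is not critical for $z|_\Sigma$.

By compactness there is $t>h/2$ such that $z:\Sigma\cap\{0<z\le t\}\to(0,t]$ is a proper submersion. This part of $\Sigma$ is therefore a product, and $\Sigma\setminus\Gamma$ is homeomorphic to $\Sigma\cap\{z>t\}$. By Lemma 2(d), the latter is homeomorphic to an open subset of the plane. So $\Sigma$ has genus zero and one boundary component, and is a disk.

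For part 2, every point of $\Omega$ lies in a disk of radius $r/\Lambda$ contained in $\overline\Omega$. Lemma 6 with $L=C\Lambda$ gives $\Omega\times(0,h/2]\subset W$. By Lemma 2(d), $\Sigma\cap(\Omega\times\mathbb R)$ is a graph over $\Omega$. The statement about the normal rays over $\xi_0\in\Gamma$ follows from Lemma 1(c) with $e=\mathbf n(\xi_0)$, because $m(e)<\xi_0\cdot e$. ∎

## 8. Proof of Theorem B

Here the barriers of Lemma 6 are unavailable, and we use the bound $\kappa_1<b$ in a degree count instead. Assume that $\Sigma$ is not a graph and that $d$ is small.

*Step 1: localization.* Apply Lemma 4 with $\eta=1$ and take $p=0$, so that $\Omega\subset D(0,d)$. By (4.1), $D(0,3d)\times[d,h/2]\subset W$.

By Lemma 1(c), at each height from $d$ to slightly above $h/2$, every horizontal ray from the $z$-axis meets $\Sigma$ exactly once, transversally. With Lemma 2(d), this shows that $\Sigma\cap\{z\ge d\}$ is a disk bounded by a Jordan curve $\Gamma'$. Hence the boundary of $K'=K\cap\{z\le d\}$ has the same genus $\mathfrak g$ as $\Sigma$.

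Lemma 2(c), applied in every horizontal direction with $w=d$, shows that $K'$ lies within distance $O(\sqrt d)$ of the origin.

For $(\xi,d)\in\Gamma'$, consider the plane through this point with normal $\nu=(\xi/|\xi|-e_3)/\sqrt2$. Since $|\xi|>3d$, the caps beyond it miss $\overline\Omega$, and reflection raises their points. So Lemma 1(a) gives $N\cdot\nu>0$. Therefore
$$N\cdot e_3<1/\sqrt2\quad\text{on }\Gamma'.\tag{8.1}$$

*Step 2: choice of a pole.* Let $k$ be the curvature of $\Gamma$. The map $(\xi,t)\mapsto\xi-t\mathbf n(\xi)$ on $\Gamma\times[0,3d]$ has Jacobian $|1-kt|$. So the image of $\{kt\le1\}$ has area at most $3d|\Gamma|\le3\pi d^2$.

Choose $c\in D(0,2d)$ outside this image. Then every solution of
$$\xi-c=t\,\mathbf n(\xi),\qquad\xi\in\Gamma,\quad t\ge0,\tag{8.2}$$
has $kt>1$. These solutions are nondegenerate, hence finite in number.

Let $O=(c,-l)$ with $l\in(\frac1{4b},\frac1{2b})$, and put $R(X)=(X-O)/|X-O|$. For small $d$,
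$$|X-O|<1/b\quad\text{and}\quad R\cdot e_3>1/\sqrt2\qquad\text{on }K'.$$

*Step 3: counting.* Replace each of the edges $\Gamma,\Gamma'$ of $\partial K'$ by a band, across which the position is constant and the outer normal turns from one face to the other. This gives a closed surface $S$ with continuous maps $N,R:S\to\mathbb S^2$.

Rounding the edges shows that $\deg N=1-\mathfrak g$, and clearly $\deg R=0$. By the Lefschetz coincidence formula, the set $\{N=R\}$ has total index
$$\deg N+\deg R=1-\mathfrak g.$$
A nondegenerate coincidence has index $\operatorname{sgn}\det(dN-dR)$. The contributions are as follows.

* On the bottom face $N=-e_3$, so there are no coincidences.

* Consider the top face together with its band. By (8.1), we can deform $R$ to $e_3$ without creating coincidences on the boundary. The contribution is then the rotation index of $\Gamma'$, which is $1$.

* At a coincidence on $\Sigma\cap\{0<z<d\}$, the eigenvalues of $dN-dR$ are $\kappa_i-1/|X-O|$. Both are negative, so the index is $+1$.

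* On the lower band, $N=\sin\varphi\,\mathbf n+\cos\varphi\,e_3$ with $\theta(\xi)\le\varphi\le\pi$, where $\theta$ is the interior angle of $K$ along $\Gamma$. A coincidence is a solution of (8.2) with $t=l\tan\varphi$. For generic $l$, none lies on the seam $\varphi=\theta$. In arclength and $\varphi$,
$$dN-dR=\operatorname{diag}\Big(\frac{kt-1}{|X-O|},\,1\Big),$$
so the index is again $+1$.

Therefore $1-\mathfrak g\ge1$. Hence $\mathfrak g=0$, and $\Sigma$ is a disk. ∎
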